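\documentclass[twocolumn]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\mf}{\mathbf}
\newcommand{\p}{\partial}
\newcommand{\nM}{n_{\rm M}}
\newcommand{\nC}{n_{\rm C}}
\newcommand{\lM}{\ell_{\rm M}}
\newcommand{\lL}{\ell_{\rm L}}
\newcommand{\pM}{\psi_{\rm M}}
\newcommand{\pC}{\psi_{\rm C}}
\newcommand{\pL}{\psi_{\rm L}}
\newcommand{\pS}{\psi_{\rm S}}
\newcommand{\gd}{g_{\rm d}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{Arbitrarily slow and stopped matter waves in colliding Bose-Einstein condensates near a Feshbach resonance}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A small ``laser'' Bose-Einstein condensate (BEC) that crosses a larger ``medium'' BEC of the same isotope can be slowed with a Feshbach resonance. In the known scheme its velocity $v_0$ drops by at most a factor of two, and it falls behind by less than twice the Thomas-Fermi radius $\lM$ of the medium. We show how to remove both limits. The laser is put in a second internal state and is accompanied by a control beam of atoms, for which the resonance makes the medium transparent. Exchange collisions then turn the laser into a superposition of moving and resting atoms whose $s$-wave scattering cancels. Its group velocity is $v_0\nC/(\nC+\nM)$, where $\nC$ and $\nM$ are the control and medium densities. We solve the envelope equations for any density profile and bound the distortion and loss of the pulse. The delay in a Thomas-Fermi medium is $\delta=4\lM\nM/(3\nC)$, and a gap in the control beam stops the pulse and later releases it. The slowing does not rely on molecules and persists at arbitrarily low density. For sodium at $10^{14}$ cm$^{-3}$ we estimate a tenfold slowing and $\delta\approx13\,\lM$.
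\end{abstract}

\maketitle

Many elements of optics now have a counterpart for atoms. Matter-wave optics has coherent sources \cite{mewes}, interferometers \cite{cronin}, and nonlinear processes such as four-wave mixing \cite{deng}. With two internal states the four waves can be collinear \cite{pertot}, and this process has recently been studied with tunable interactions \cite{zhang}. A counterpart of slow light has proved harder to find. With electromagnetically induced transparency (EIT) \cite{eit}, the intensity of a control beam sets the group velocity of a light pulse, which can be reduced by many orders of magnitude \cite{hau} or to zero \cite{polariton,liu}.

Mathew and Tiesinga \cite{mt} proposed to slow a small laser Bose-Einstein condensate (BEC) by sending it through a medium BEC of the same atoms. They worked at the lossless point of a narrow Feshbach resonance, where the scattering amplitude vanishes but varies rapidly with energy. They found that the group velocity exceeds half the incident velocity $v_0$. The distance $\delta$ by which the laser falls behind is less than $2\lM$, where $\lM$ is the Thomas-Fermi radius of the medium. Here we show that collisions among atoms of a single isotope can give any group velocity between $0$ and $v_0$, an unbounded $\delta/\lM$, and storage and release of the pulse.

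The energy dependence of a Feshbach resonance \cite{chin} can be made steeper by coupling several molecular levels, either optically \cite{wu,jagannathan} or by periodic modulation. Wang {\it et al.}\ \cite{wang} recently used modulation to open a transparency window in the collisional loss of a cesium BEC, and they named slow atoms and matter-wave memories as possible applications. As we show below, a steeper amplitude does not by itself overcome the factor of two. The delayed atom travels as half of a molecule, which moves at $v_0/2$ unless photons supply recoil \cite{jie}. Such molecules also decay quickly in a dense gas \cite{mukaiyama}. In our scheme the delayed atom is instead a free atom at rest.

Figure~\ref{fig} lists the waves involved. The medium (M) is at rest in internal state 1. A long control beam (C) in the same state passes through it along $x$, with wavevector $k_0$, velocity $v_0=\hbar k_0/m$, and kinetic energy $E_0=\hbar^2k_0^2/(2m)$ per atom of mass $m$. The lossless point of Ref.~\cite{mt} is used only to prevent these two from scattering. The weak laser (L) is in state 2 and moves with the control beam. It can be made by slightly rotating the internal state of a section of that beam. When a laser atom and a medium atom exchange momenta, they leave a control atom and a stored atom (S), which is at rest in state 2. This is the mixing process of Ref.~\cite{pertot}, and the same exchange underlies identical-spin rotation in thermal gases \cite{lhuillier}. We use it to build a lossless propagating mode, the analog of the dark-state polariton of EIT \cite{polariton}.

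\begin{figure}[b]
\begin{tabular}{l|cc}
 & at rest & velocity $v_0$\\ \hline
state 1 (strong) & medium, M & control, C\\
state 2 (weak) & stored, S & laser, L
\end{tabular}
\[
{\rm L}+{\rm M}\ \longrightarrow\ \text{halo}\ \longleftarrow\ {\rm S}+{\rm C}
\]
\caption{The four matter waves. The pair M+C collides at a zero of its scattering amplitude. The pairs S+M and L+C have no relative velocity. The pairs L+M and S+C convert into each other, and they scatter into the same halo with amplitudes that can cancel.}
\label{fig}
\end{figure}

We begin with the two-body collisions and then obtain the equations of motion of the four waves. From these we find the group velocity in a uniform medium, and next the delay, distortion, and loss in a medium of any shape. Experimental requirements are discussed last.

Consider two atoms in states $i$ and $j$ with relative wavevector $k$ and collision energy $E=\hbar^2k^2/m$. We assume that they scatter elastically, with $s$-wave amplitude $f_{ij}(E)$. Near an isolated resonance of the 1+1 channel \cite{chin},
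\begin{equation}
f_{11}=\frac{-a(E)}{1+ika(E)},\quad
a(E)=a_{\rm bg}+\frac{a_{\rm bg}\Gamma_0}{E-E_{\rm res}} .
\label{f11}
\end{equation}
Here $a_{\rm bg}$ is the background scattering length, $\Gamma_0$ is the reduced width, and $a_{\rm bg}\Gamma_0>0$. A moving and a resting atom collide at $E=E_0/2$. We choose the magnetic field so that $E_{\rm res}=E_0/2+\Gamma_0$, which gives $f_{11}(E_0/2)=0$.

The 1+2 channel needs no resonance. We require only that $f_{12}(E_0/2)\neq0$, and we denote the cross section at this energy by $\sigma=4\pi\Im f_{12}/k>0$. Let $x_1$ and $x_2$ be the coordinates of the atoms in states 1 and 2. The difference of the pair states L+M and S+C is
\begin{equation}
e^{ik_0x_2}-e^{ik_0x_1}=2i\,e^{ik_0(x_1+x_2)/2}\sin\frac{k_0(x_2-x_1)}{2}.
\label{odd}
\end{equation}
It is odd in the relative coordinate, so it has no $s$-wave scattering, whatever the value of $f_{12}$. This is an instance of the coherent control of collisions \cite{shapiro}. We will see that the condensates form this superposition by themselves.

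For the order parameters $\Psi_1$ and $\Psi_2$ we use the generalized Gross-Pitaevskii equation of Refs.~\cite{kohler,mt}, in which the two-body $T$-matrix replaces the coupling constant. For $s$-wave collisions the $T$-matrix conserves total momentum and depends only on the pair energy minus the center-of-mass kinetic energy. With the internal states labeled, the equation is
\begin{equation}
i\hbar\p_t\Psi_i=H_i\Psi_i+\sum_j\Psi_j^*\,g_{ij}(\hat E)\,[\Psi_i\Psi_j],
\label{gp}
\end{equation}
where $g_{ij}(E)=-4\pi\hbar^2f_{ij}(E)/m$ and $\hat E=i\hbar\p_t+\hbar^2\nabla^2/(4m)$. The one-body Hamiltonian $H_i=-\hbar^2\nabla^2/(2m)+V_i(\mf x)$ contains the external potential of state $i$.

Equation~\eqref{gp} shows where the factor of two comes from. Without a control beam, a weak wave of wavevector $q$ in state 1 obeys
\[
\hbar\omega=\frac{\hbar^2q^2}{2m}+2\nM\,g_{11}\!\left(\hbar\omega-\frac{\hbar^2q^2}{4m}\right)
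\]
in a uniform medium of density $\nM$. Differentiating at a zero of $g_{11}$ gives the result of Ref.~\cite{mt},
\begin{equation}
v_{\rm g}=v_0\,\frac{1+\beta/2}{1+\beta},\qquad
\beta=-\frac{8\pi\hbar^2\nM}{m}\,\frac{da}{dE}.
\label{old}
\end{equation}
Each stable molecular level, bare or dressed, adds a pole with positive residue to $a(E)$. Hence $\beta>0$ and $v_{\rm g}>v_0/2$ for any number of levels. For Eq.~\eqref{f11}, $\beta=8\pi\hbar^2a_{\rm bg}\nM/(m\Gamma_0)$. That scheme needs $\beta\gtrsim1$, whereas we take $\beta\ll1$.

For our four waves we write
\[
\Psi_1=\pM+\pC e^{i\theta},\qquad \Psi_2=\pS+\pL e^{i\theta},
\]
with $\theta=k_0x-E_0t/\hbar$ and slowly varying envelopes, as in Refs.~\cite{band,burke}. Potential and mean-field energies are assumed to be small compared with $E_0$ and $|\Gamma_0|$. In the argument of $g_{ij}$ we may then let $\hat E$ act on the carriers only. Since $\hat Ee^{il\theta}=(l-l^2/2)E_0e^{il\theta}$, the harmonics $l=0,1,2$ of a product $\Psi_i\Psi_j$ have collision energies $0$, $E_0/2$, and $0$. Therefore
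\begin{align*}
g_{11}(\hat E)[\Psi_1^2]&=g_{11}(0)\left(\pM^2+\pC^2e^{2i\theta}\right),\\
g_{12}(\hat E)[\Psi_1\Psi_2]&=g_{12}(0)\left(\pS\pM+\pL\pC e^{2i\theta}\right)\\
&\quad+GPe^{i\theta},
\end{align*}
where
\begin{equation}
G=g_{12}(E_0/2),\qquad P=\pL\pM+\pS\pC .
\end{equation}
The constants $g_{ij}(0)$ are real, and $\Im G=-\hbar v_0\sigma/2$.

We insert these expressions in Eq.~\eqref{gp}, linearize in $\Psi_2$, and drop the harmonics $e^{-i\theta}$ and $e^{2i\theta}$, which are off resonance by $2E_0$. With $D=\p_t+v_0\p_x$, $\nM=|\pM|^2$, and $\nC=|\pC|^2$, the result is
\begin{subequations}\label{env}
\begin{align}
i\hbar\p_t\pM&=[H_1+g_{11}(0)\nM]\pM,\\
i\hbar D\pC&=[H_1+g_{11}(0)\nC]\pC,\\
i\hbar\p_t\pS&=[H_2+g_{12}(0)\nM]\pS+G\pC^*P,\\
i\hbar D\pL&=[H_2+g_{12}(0)\nC]\pL+G\pM^*P .
\end{align}
\end{subequations}
The medium and the control beam evolve independently. The last two equations give
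\begin{equation}
\frac{d}{dt}\int d\mf x\,(|\pL|^2+|\pS|^2)=-\sigma v_0\int d\mf x\,|P|^2 .
\end{equation}
Without the control beam this is the usual loss at rate $\nM\sigma v_0$. With it, the loss vanishes when $P=0$, which is the many-body form of Eq.~\eqref{odd}.

Consider first uniform densities and $V_i=0$. We look for solutions
\[
\pL=A\frac{\pC}{\sqrt{\nC}}e^{i(px-\omega t)},\quad
\pS=B\frac{\pM}{\sqrt{\nM}}e^{i(px-\omega t)} .
\]
Define $\gd=g_{12}(0)-g_{11}(0)$ and $p_*=\gd(\nM-\nC)/(\hbar v_0)$. By Eqs.~\eqref{env}, $(A,B)^T$ is an eigenvector, with eigenvalue $\hbar\omega$, of
\begin{equation}
\frac{\hbar^2p^2}{2m}+\gd\nM+\hbar v_0(p-p_*)\begin{pmatrix}1&0\\0&0\end{pmatrix}+G\,\mf b\mf b^T,
\label{matrix}
\end{equation}
where $\mf b=(\sqrt{\nM},\sqrt{\nC})^T$. At $p=p_*$ the unit vector
\[
\mf d=(\sqrt{\nC},-\sqrt{\nM})^T/\sqrt{\nC+\nM},
\]
which is orthogonal to $\mf b$, is both a left and a right eigenvector. It has $P=0$ and a real eigenvalue, and the other eigenvalue differs from it by $G(\nM+\nC)\neq0$. First-order perturbation theory in $p-p_*$ therefore gives the exact slope $d\omega/dp$ of this lossless mode,
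\begin{equation}
v_{\rm g}=v_0\,\frac{\nC}{\nC+\nM}+v_0\,\frac{\gd(\nM-\nC)}{2E_0}.
\label{vg}
\end{equation}
The second term is a small drift, which vanishes for $\gd=0$ and in the dilute limit. The first term depends only on the ratio of the densities and takes every value between $0$ and $v_0$. It lies below the limit of Eq.~\eqref{old} whenever $\nC<\nM$.

The second internal state can be avoided if $f_{11}$ has two zeros $E_a<E_b$, both well above the mean-field energies, and $f_{11}(E_a+E_b)\ne0$. Put all four waves in state 1. Give S and C perpendicular velocities $\mf v_{\rm S}$ and $\mf v_{\rm C}$, with kinetic energies $2E_a$ and $2E_b$, and let $\mf v_0=\mf v_{\rm S}+\mf v_{\rm C}$. The four velocities form a rectangle. Pairs on its sides do not interact, and its diagonals are L+M and S+C. The steps above then lead to Eq.~\eqref{matrix} with $g_{12}(0)\to0$, $G\to2g_{11}(E_a+E_b)$, $v_0p\to\mf v_{\rm C}\cdot\mf p$, and an added scalar term $\hbar\mf v_{\rm S}\cdot\mf p$. Apart from the drift, $\mf v_{\rm g}=\mf v_{\rm S}+\mf v_{\rm C}\nC/(\nC+\nM)$. For $\nC\ll\nM$ the speed tends to $v_0[E_a/(E_a+E_b)]^{1/2}$, which is below $v_0/2$ if $E_b>3E_a$. In what follows we keep two states, since one zero then suffices.

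We next follow a pulse through a finite medium. We make the Thomas-Fermi approximation, which drops $\nabla^2$ from Eqs.~\eqref{env}, but we do not assume that the pulse follows the lossless mode adiabatically. Each line parallel to $x$ now evolves on its own. The density $\nM(x)$ is static, and $\nC$ depends only on $t'=t-x/v_0$. The incident laser atoms are taken to lie within the control beam, and initially there are no stored atoms. In terms of $u=\pL/\pC$ and $w=-\pS/\pM$ we have $P=\pC\pM(u-w)$ and
\begin{subequations}\label{uw}
\begin{align}
i\hbar Du&=(V_2-V_1+\gd\nC)u+G\nM(u-w),\label{uwa}\\
i\hbar\p_tw&=Ww-G\nC(u-w),
\end{align}
\end{subequations}
with $W(x)=V_2-V_1+\gd\nM$. The phases of the medium and the control beam have dropped out, so the two need not be mutually coherent. Inside a gap in the control beam $\pL=0$, and only the second equation is needed.

The function $W$ plays the role of the two-photon detuning in EIT. It is constant over the medium in each of three cases. One is a uniform medium in a box. Another is a common trap with $\gd=0$. Because $a(0)=a_{\rm bg}E_0/(E_0+2\Gamma_0)$, this can be arranged through $E_0$ if the 1+2 scattering length lies between $0$ and $a_{\rm bg}>0$. The third is a state-selective potential that cancels $\gd\nM(x)$. We set a constant $W$ to zero by shifting the energy origin of state 2, and return to nonconstant $W$ below.

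If $\gd=0$ we allow any $\nC(t')$. Otherwise we take the control density to be constant apart from gaps in which it is zero. In both cases the first term on the right of Eq.~\eqref{uwa} is static wherever $u$ is defined. We remove it by extracting a common factor $e^{-i\chi(x)}$ from $u$ and $w$, with $\hbar v_0\p_x\chi=V_2-V_1+\gd\nC$. Following the treatment of optical pulses in Refs.~\cite{grobe,gorshkov}, we then use as coordinates the numbers of medium and control atoms per unit area,
\[
\xi=\int_{-\infty}^x\nM\,dx,\qquad h=v_0\int_0^{t'}\nC\,dt' .
\]
The medium occupies $0\le\xi\le N$, where $N$ is its column density. Since $D=v_0\nM\p_\xi$ and $\p_t=v_0\nC\p_h$, Eqs.~\eqref{uw} become
\begin{equation}
i\p_\xi u=\kappa(u-w),\qquad i\p_hw=-\kappa(u-w),
\label{univ}
\end{equation}
where $\kappa=G/(\hbar v_0)$ and $\Im\kappa=-\sigma/2$. Both density profiles have disappeared.

For a component proportional to $e^{-ish}$, the second equation gives $w=\kappa u/(\kappa-s)$. This is the causal solution, because its pole lies in the lower half of the $s$ plane. The first equation then gives $u(\xi=N)=T(s)\,u(\xi=0)$, with
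\begin{equation}
T(s)=e^{iNs}e^{X},\qquad X=\frac{iNs^2}{\kappa-s},
\label{T}
\end{equation}
and
\begin{equation}
|T(s)|^2=\exp\left(-\frac{\sigma Ns^2}{|\kappa-s|^2}\right).
\label{T2}
\end{equation}
The transmission is one at $s=0$. For large $|s|$ it tends to $e^{-\sigma N}$, the value without a control beam.

The factor $e^{iNs}$ turns the incident pulse $u_{\rm in}(h)$ into $u_{\rm in}(h-N)$. The pulse thus slips back along the control beam by one control atom for each medium atom in its path. For a steady control beam, and a medium with density $\nM^0(1-x^2/\lM^2)$, the delay is
\begin{equation}
\delta=\frac{N}{\nC}=\frac43\,\frac{\nM^0}{\nC}\,\lM .
\label{delta}
\end{equation}
It exceeds $2\lM$ once $\nC<2\nM^0/3$, and it has no upper bound.

The factor $e^X$ distorts the pulse. Its effect is controlled by
\[
\Phi=|\kappa|N=4\pi|f_{12}(E_0/2)|N/k_0 .
\]
Let $y=|s/\kappa|$ and $R=|e^X-1|$. Since $\Re X\le0$, we have both $R\le2$ and $R\le|X|$. Hence $R(1-y)\le R\,|1-s/\kappa|\le\Phi y^2$, and so $R\le\Phi y^2+y\sqrt{2R}$. Solving this inequality for $\sqrt R$ gives
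\begin{equation}
R\le\left(1+\Phi+\sqrt{1+2\Phi}\right)y^2
\label{R}
\end{equation}
for every real $s$. The number of laser atoms per unit area is $\|u\|^2=\int dh\,|u|^2$. By Parseval's theorem, the relative error $\epsilon=\|u_{\rm out}(h)-u_{\rm in}(h-N)\|/\|u_{\rm in}\|$ of the outgoing pulse obeys
\begin{equation}
\epsilon\le\frac{1+\Phi+\sqrt{1+2\Phi}}{\Phi^2}\;\frac{N^2\|u_{\rm in}''\|}{\|u_{\rm in}\|}.
\label{eps}
\end{equation}
The first factor is at most $2/\Phi$ for $\Phi\ge4$.

The loss is bounded in the same way. Let $Q=(1-|T|^2)^{1/2}\le1$. Equation~\eqref{T2} gives $Q(1-y)\le\sqrt{\sigma N}\,y$, and hence $Q\le(1+\sqrt{\sigma N})y$. The fraction $\eta$ of laser atoms scattered into the halo therefore satisfies
\begin{equation}
\eta\le\frac{(1+\sqrt{\sigma N})^2}{\Phi^2}\;\frac{N^2\|u_{\rm in}'\|^2}{\|u_{\rm in}\|^2}.
\label{eta}
\end{equation}
For a Gaussian pulse in a steady control beam, with a density of full width $\lL$ at half maximum, the second factors in Eqs.~\eqref{eps} and \eqref{eta} are $2\sqrt3\ln2\,(\delta/\lL)^2$ and $2\ln2\,(\delta/\lL)^2$. At fixed $\delta/\lL$ both bounds are independent of $\nC$ and fall as $1/N$ for large $N$. A steady beam can thus delay a pulse with little distortion as long as $\delta/\lL\ll\sqrt\Phi$. The pulse may be longer than the medium, since it is compressed on entry.

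A gap in the control beam removes this limit on $\delta/\lL$. Suppose that $u_{\rm in}$ is confined to $-N<h<0$ and that the beam is interrupted at $h=0$ for a time $t_{\rm s}$. The coordinate $h$ does not advance during the gap, so Eqs.~\eqref{T}, \eqref{eps}, and \eqref{eta} are unchanged. The shifted pulse lies entirely at $h>0$. By the triangle inequality, for $\epsilon<1$, a fraction of at least $(1-\epsilon)^2$ of the laser atoms leaves after the gap. These atoms all entered before it, so they spent the gap at rest in the medium. The total delay is
\begin{equation}
\delta=N/\nC+v_0t_{\rm s},
\label{store}
\end{equation}
and the error does not depend on $t_{\rm s}$.

A nonconstant $W$ can also be treated exactly when the control beam is steady. It replaces $s$ by $s_\xi=s-W/(\hbar v_0\nC)$ at each point, so that
\[
T(s)=\exp\left[i\int_0^Nd\xi\left(s_\xi+\frac{s_\xi^2}{\kappa-s_\xi}\right)\right].
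\]
The first term gives the same delay as before and a constant phase. The second term obeys Eq.~\eqref{R}, by the same argument, with $y=|s/\kappa|+\max|W|/(|G|\nC)$. Variations of $W$ are therefore harmless when they are small compared with $W_0=|G|\nC/\sqrt\Phi$.

The rule of one control atom per medium atom can be checked without mean-field theory. Let well separated atoms $l=1,2,\dots$ pass a resting atom in a single-mode guide, with exactly one atom of the system in state 2. A 1+1 collision has no effect. A 1+2 collision leaves the odd wave alone and multiplies the even wave by $1+2r$, where $r\ne0$ is taken constant over each wave packet. Just before collision $l$, let $u_l$ and $-w_l$ be the amplitudes for the moving and the resting atom to be in state 2. Then
\[
u_l^{\rm out}=u_l+r(u_l-w_l),\quad w_{l+1}=w_l-r(u_l-w_l),
\]
which is a discrete form of Eq.~\eqref{univ}. With $w_1=0$, the series $\sum_lu_lz^l$ is multiplied by
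\[
1+r+\frac{r^2z}{1-(1+r)z}=z+O\big((z-1)^2\big).
\]
Each resting atom therefore delays a slowly varying pulse by one place in the beam, for any scattering strength.

Equations~\eqref{T}--\eqref{store} are exact consequences of Eq.~\eqref{univ}. An experiment must also meet the conditions under which that equation was derived, and we estimate these in order of magnitude. Let $t$ be the time that the pulse spends in the medium, and take $\nC\le\nM$. First, we need $|G|\nM\ll E_0$, $\beta\ll1$, and a dilute gas. Second, the diffraction length $\sqrt{\hbar t/m}$ must be smaller than the compressed pulse. Third, the phase $\chi$ gives the stored atoms a drift velocity $v_{\rm d}$, which for a round medium is of the size of the second term in Eq.~\eqref{vg}. The distance $v_{\rm d}t$ must be small compared with the compressed pulse and with the mean free path $1/(\nM\sigma)$. During a gap the phase $mv_{\rm d}^2t_{\rm s}/(2\hbar)$ must also be small. Fourth, a fraction of order $\beta$ of the state-1 atoms is bound in molecules. If $K$ is the rate coefficient for atom-molecule relaxation, we need $K\beta\nM t\ll1$. Finally, the laser must be weak, $\Phi|u|^2\ll1$, and inelastic 1+2 collisions and higher partial waves must be negligible. Away from shape resonances the $p$-wave cross section is smaller than $\sigma$ by a factor of order $(ka_{\rm bg})^4$.

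These conditions are compatible with any value of $v_{\rm g}/v_0$ or $\delta/\lM$. Multiply all envelope lengths and times by $\lambda$, and divide all densities and potentials by $\lambda$, at fixed $k_0$ and magnetic field. Then $N$, $\Phi$, $\nC/\nM$, $\delta/\lM$, and both error bounds stay the same. Every small parameter in the first four conditions tends to zero as $\lambda\to\infty$, and the last condition is unaffected. In the same limit the slowing in Eq.~\eqref{old} disappears.

The two schemes also differ in their sensitivity to relaxation. In Eq.~\eqref{old} a delay $\delta$ requires a time $2\delta/v_0$ as a molecule. In a uniform medium only a fraction $\exp(-2K\nM\delta/v_0)$ of the laser then survives. For sodium molecules of the 90.7 mT resonance, $K\approx5.5\times10^{-11}$ cm$^3$/s \cite{mukaiyama}. If this value is typical, it limits $\delta$ to about 1 $\mu$m at $10^{15}$ cm$^{-3}$ and $v_0=10$ cm/s. In our scheme the relaxation rate is reduced by the factor $\beta\ll1$.

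Table~\ref{tab} gives examples for $^{23}$Na. States 1 and 2 are the levels that correlate with $|F,m_F\rangle=|1,1\rangle$ and $|1,0\rangle$, a pair with no open spin-changing channel of the same total projection. We use the 90.7 mT resonance, with $a_{\rm bg}=3.4$ nm \cite{mukaiyama} and $\Gamma_0/k_{\rm B}=260$ $\mu$K \cite{mt}. We assume that the 1+2 scattering length equals $a_{\rm bg}$. This should be checked with a coupled-channels calculation, since it sets $\Phi$ and $\gd$, but it does not enter Eq.~\eqref{delta}. Two photon recoils give $k_0=21.3$ $\mu$m$^{-1}$, $v_0=5.9$ cm/s, and $E_0/k_{\rm B}=4.8$ $\mu$K. At $\nM^0=10^{14}$ cm$^{-3}$ we have $|G|\nM^0/k_{\rm B}=90$ nK and $\beta=7\times10^{-4}$.

\begin{table}[t]
\caption{Slowing of a $^{23}$Na pulse by a steady control beam in a Thomas-Fermi medium of peak density $10^{14}$ cm$^{-3}$. The velocity is the first term of Eq.~\eqref{vg} at the center. The columns $\epsilon$ and $\eta$ are the upper bounds \eqref{eps} and \eqref{eta} for a Gaussian pulse with $\lL=\delta$. They do not include the corrections estimated in the text. The limits in Ref.~\cite{mt} are $v_{\rm g}/v_0>0.5$ and $\delta/\lM<2$.}
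\label{tab}
\begin{tabular}{ccccccccc}
\hline\hline
$\lM$ & $\nM^0/\nC$ & $v_{\rm g}/v_0$ & $\delta/\lM$ & $\delta/v_0$ & $\Phi$ & $\epsilon$ & $\eta$ & $W_0/k_{\rm B}$\\
($\mu$m) & & & & (ms) & & & & (nK)\\
\hline
50 & 3 & 0.25 & 4.0 & 3.4 & 13 & 0.27 & 0.031 & 8.2\\
50 & 10 & 0.091 & 13.3 & 11 & 13 & 0.27 & 0.031 & 2.5\\
100 & 3 & 0.25 & 4.0 & 6.8 & 27 & 0.12 & 0.012 & 5.8\\
100 & 10 & 0.091 & 13.3 & 23 & 27 & 0.12 & 0.012 & 1.7\\
\hline\hline
\end{tabular}
\end{table}

Without a control beam the larger medium in the table would scatter 86\% of the laser atoms. With it, Eq.~\eqref{eta} bounds the halo by 1.2\%. In the last row, which is the most demanding, the drift changes $v_{\rm g}$ by 9\% and the diffraction length is 8 $\mu$m. The loss parameters for that row are $K\beta\nM t\approx0.1$ and $\nM\sigma v_{\rm d}t\approx0.2$, where the latter ignores any suppression by superfluidity. The main technical demands are a control beam a few times longer than $\delta$ and control of $W$ at or below the nanokelvin level. For this resonance the latter calls for a box trap, or for a state-selective well about 90 nK deep that matches the medium.

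In conclusion, the factor of two found in Ref.~\cite{mt} is not a general limit on slowing by collisions between atoms of one isotope. When the lossless point is used to pass a control beam through the medium, exchange collisions support a laser mode that does not scatter and whose velocity is set by a ratio of densities. The delay equals the column density of the medium divided by the control density, and the distortion and loss fall as the medium is made thicker. Interrupting the control beam holds the pulse at rest until the beam returns. Colliding condensates can thus act as a tunable delay line and a memory for matter waves.

\end{document}
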